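\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{num}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[The uniformization of $\cA_6$ by inspection of poles]
{The uniformization of $\cA_6$\\ by inspection of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

In low dimension, principally polarized abelian varieties (ppavs) can be
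described by curves. Jacobians account for the general ppav up to dimension
$3$ and, as Wirtinger \cite{Wir} showed, Prym varieties do so up to
dimension $5$. In dimension $6$, Prym varieties have only $18$ of the $21$
moduli, and Kanev \cite{Kan89} proposed a substitute built from the $27$
lines on a cubic surface.

By an \emph{$E_6$-cover} we mean a degree $27$ map $\pi\colon C\to\bP^1$
from a smooth complex projective curve, whose monodromy group is the Weyl
group $W(E_6)$ acting on the $27$ lines, and which has $24$ branch points,
each with a reflection as local monodromy. Incidence of lines defines an
endomorphism $D$ of the Jacobian $JC$, and the image of $D-1$ is a ppav of
dimension $6$, the \emph{Prym-Tyurin-Kanev variety} of the cover. This gives
the Prym-Tyurin map $PT$ from the Hurwitz space $\Hur$ of $E_6$-covers to the
moduli space $\cA_6$. Our aim is to give a short proof, entirely by hand, of
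the following theorem of Alexeev, Donagi, Farkas, Izadi and Ortega
\cite[Theorem 0.1]{ADFIO20}.

\begin{theorem}\label{main}
The map $PT\colon\Hur\to\cA_6$ is dominant and generically finite. In
particular, a general ppav of dimension $6$ is the Prym-Tyurin-Kanev variety,
of exponent $6$, of an $E_6$-cover of $\bP^1$.
\end{theorem}

We know of two earlier proofs. The first \cite{ADFIO20} develops a
degeneration theory for Prym-Tyurin-Kanev varieties, finds the leading term of
$PT$ at a maximally degenerate admissible cover, and ends with a computer
evaluation of a $21\times21$ determinant. The second \cite{ADFIO22}, by the
same authors, is the closest to ours. It studies the differential of $PT$
along a boundary divisor of the compactified Hurwitz space, and verifies the
required properties on a nodal curve of genus $46$, glued from $27$ copies of
$\bP^1$ according to a choice of $12$ points and $12$ roots. The linear algebra
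supporting the two papers is carried out by the programs in \cite{Web}.

We use nodal curves of the same kind, but only to produce limits of
differentials. The theorem then reduces to the linear independence of the $21$
products of six rational $1$-forms on $\bP^1$ with values in $E_6\otimes\bC$.
The new point is a choice of roots, and of the six forms, that makes this
problem triangular. Eighteen of the products can be removed one at a time,
each having a pole of higher order at some point than all those still left.
The last three amount to three quadratic polynomials, which we are free to
choose. We evaluate no determinant, and we need neither degenerate abelian
varieties nor a compactification of $\Hur$ or $\cA_6$.

The ingredients of the reduction are not new. In \cite{ADFIO20} one finds the
space of linear relations among twelve roots (Section 4), the description of
the codifferential of $PT$ as a trace (Section 10), and the nodal curves with
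their differentials (Section 11). The trace description is a form of Rauch's
variational formula \cite{Rau}. The idea of proving dominance by testing the
differential near these nodal curves is from \cite{ADFIO22}. We prove what we
need directly and use no result of either paper.

Section \ref{sec:setup} recalls the facts that enter the definition of $PT$.
The reduction occupies Sections \ref{sec:diff} and \ref{sec:deg}. In Section
\ref{sec:roots} we exhibit the twelve roots and finish the proof.

\section{The $27$ lines and Kanev's construction}\label{sec:setup}

\begin{num}
The following is classical, see \cite[Chapters 8 and 9]{Dol}. Let $S$ be a
smooth cubic surface, $\Lambda\subset\Pic(S)$ its set of lines, and
$f_0,\dots,f_6$ the usual orthogonal basis of $\Pic(S)$. We write $(\ ,\ )$
for the \emph{negative} of the intersection form, so that $(f_0,f_0)=-1$ and
$(f_i,f_i)=1$ for $i\geq1$. The space $V:=K_S^{\perp}\otimes\bC$ has dimension
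$6$ and is spanned by the roots of $E_6=K_S^\perp$. These include
\[
\alpha_{ij}=f_i-f_j\qquad\text{and}\qquad\alpha_{ijk}=f_0-f_i-f_j-f_k
\]
for distinct $i,j,k\geq 1$. The reflection in a root $r$ is
$w_r(x)=x-(x,r)r$. For $r=\alpha_{ij}$ it exchanges $f_i$ and $f_j$. The
resulting group $S_6$ and the reflection in $\alpha_{123}$ generate $W(E_6)$,
which acts transitively on $\Lambda$.

Each root $r$ is orthogonal to $15$ lines. The other $12$ form six pairs
$\{\ell,w_r\ell\}$ with $(r,\ell)=1$ and $(r,w_r\ell)=-1$. The ten lines
meeting a given line $\ell$ form five pairs, each with sum $-K_S-\ell$.
Consequently, for $v,v'\in V$ we have
\begin{align}
\sum_{\ell'\cdot\ell=1}(v,\ell')&=-5\,(v,\ell),\label{eq:eigen}\\
\sum_{\ell\in\Lambda}(v,\ell)(v',\ell)&=6\,(v,v').\label{eq:trace}
\end{align}
For \eqref{eq:trace} one may assume that $v=r$ is a root, and then each of the
six pairs contributes $(v',\ell-w_r\ell)=(v',r)$.
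\end{num}

\begin{num}\label{kanev}
An $E_6$-cover $\pi\colon C\to\bP^1$ has genus $46$. Away from the branch
points its sheets are locally labeled by $\Lambda$, and sending a sheet to the
ten incident ones is a symmetric correspondence on $C$. By Kanev
\cite{Kan87,Kan89}, see also \cite{LR}, the induced endomorphism $D$ of $JC$
satisfies $(D-1)(D+5)=0$, the abelian variety $PT(C,D):=\operatorname{Im}(D-1)$
has dimension $6$, and the polarization of $JC$ restricts on it to $6$ times a
principal polarization. This defines the morphism $PT\colon\Hur\to\cA_6$. The
space $\Hur$ is a finite cover of $\cM_{0,24}/S_{24}$, hence of dimension
$21$, and it is irreducible \cite{Kan06}.
\end{num}

\begin{num}
Over an open set where the sheets are labeled, a form
$\varphi\in H^0(C,\omega_C)$ is a collection
$(\varphi_\ell)_{\ell\in\Lambda}$ of forms on the base, and
$(D\varphi)_\ell=\sum_{\ell'\cdot\ell=1}\varphi_{\ell'}$. The
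$(-5)$-eigenspace $H^0(C,\omega_C)^{(-5)}$ of $D$ is the cotangent space of
$PT(C,D)$, so it has dimension $6$. The formula
\[
\Tr(\varphi\psi):=\sum_{\ell\in\Lambda}\varphi_\ell\,\psi_\ell
\]
defines a quadratic differential on $\bP^1$, regular off the branch divisor
$B$. Its poles are at most simple, because $x^2=z-p$ gives
$dx^2=dz^2/(4(z-p))$. We thus have a linear map
\[
\Tr_C\colon\Sym^2H^0(C,\omega_C)^{(-5)}\longrightarrow
H^0\bigl(\bP^1,\omega_{\bP^1}^{\otimes2}(B)\bigr).
\]
\end{num}

\section{The differential of the Prym-Tyurin map}\label{sec:diff}

\begin{lemma}\label{lem:diff}
If $\Tr_C$ is injective for one $E_6$-cover, then $PT$ is dominant.
\end{lemma}

\begin{proof}
Choose a coordinate $z$ in which the branch points $p_1,\dots,p_{24}$ are
finite, and let them vary in a small polydisc $U\subset\bC^{24}$. In the
resulting family of covers, $H^1(C,\bC)$ is constant, together with the cup
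product and the self-adjoint operator $D$. The period map of the
Prym-Tyurin-Kanev varieties sends a point of $U$ to the Lagrangian subspace
$F=H^0(C,\omega_C)^{(-5)}$ of $H^1(C,\bC)^{(-5)}$. The Siegel space is open in
the Lagrangian Grassmannian, whose tangent space at $F$ is
$(\Sym^2F)^{\vee}$. The image of $\partial/\partial p_k$ is the symmetric form
\[
(\varphi,\psi)\longmapsto\frac{\partial[\varphi]}{\partial p_k}\cup[\psi],
\]
where $\varphi\in F$ has been extended to a holomorphic family of
$(-5)$-eigenforms.

Let $\dot\varphi$ be the derivative of this family with respect to $p_k$, with
$z$ held fixed. It is a form on $C$, holomorphic except at the six ramification
points over $p_k$, and its periods are the derivatives of those of $\varphi$.
At such a point put $x=\sqrt{z-p_k}$, and write $\varphi=d(cx+\cdots)$ and
$\psi=(c'+\cdots)\,dx$. Since $\partial x/\partial p_k=-1/(2x)$, we get
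\[
\dot\varphi=dh,\qquad h=-\frac{c}{2x}+\text{(holomorphic)}.
\]
Hence $\Res(h\psi)=-cc'/2=-\Res(\varphi\psi/dz)$ at this point. By the
reciprocity law for differentials of the first and second kind
\cite[Section 2.2]{GH}, the cup product $[\dot\varphi]\cup[\psi]$ equals
$2\pi\sqrt{-1}\sum\Res(h\psi)$ up to a universal sign, the sum being over the
poles of $\dot\varphi$. This yields Rauch's formula
\[
\frac{\partial[\varphi]}{\partial p_k}\cup[\psi]
=\pm2\pi\sqrt{-1}\,\Res_{p_k}\frac{\Tr(\varphi\psi)}{dz}.
\]

Suppose that $Q\in\Sym^2F$ annihilates the images of all the
$\partial/\partial p_k$. Then $\Tr_C(Q)$ has no poles, so it vanishes, and
$Q=0$ by hypothesis. The period map is therefore a submersion at the given
cover, and the image of $PT$ contains a nonempty open subset of $\cA_6$ in the
classical topology.
\end{proof}

\section{Degenerations of $E_6$-covers}\label{sec:deg}

\begin{num}\label{data}
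Fix distinct points $q_1,\dots,q_{12}\in\bC$ and roots $r_1,\dots,r_{12}$,
repetitions allowed, whose reflections $w_1,\dots,w_{12}$ generate $W(E_6)$.
We abbreviate $[q]:=dz/(z-q)$ and set
\[
\Omega:=\Bigl\{\ \sum_{i=1}^{12}c_i\,r_i\,[q_i]\ :\ c_i\in\bC,\
\sum_{i=1}^{12}c_ir_i=0\ \Bigr\}.
\]
This is a $6$-dimensional space of $V$-valued rational $1$-forms on $\bP^1$,
all regular at $\infty$. For $\omega,\omega'\in\Omega$, the \emph{product}
$(\omega,\omega')$, formed with the pairing of $V$, is a rational quadratic
differential.
\end{num}

\begin{lemma}\label{lem:deg}
Suppose that $\omega_1,\dots,\omega_6\in\Omega$ have linearly independent
products $(\omega_m,\omega_n)$, $m\leq n$. Then $\Tr_C$ is injective for some
$E_6$-cover.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that the discs $\Delta_i=\{|z-q_i|<2\epsilon\}$ are
disjoint, and let $X\subset\bP^1$ be the complement of the discs
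$\{|z-q_i|\leq\epsilon\}$. For $|t|<\epsilon^2$ we extend the trivial cover
$X\times\Lambda\to X$ over each $\Delta_i$ as follows. The $15$ sheets fixed by
$w_i$ are extended trivially. Each of the six pairs $\{\ell,w_i\ell\}$ is glued
to a copy of the curve
\[
y^2=(z-q_i)^2-t,\qquad z\in\Delta_i,
\]
along the two branches $y=\pm(z-q_i)\sqrt{1-t/(z-q_i)^2}$ over
$X\cap\Delta_i$. We obtain a proper flat family of curves $C_t$, connected
because $W(E_6)$ is transitive on $\Lambda$. For $t\neq0$ the curve $C_t$ is an
$E_6$-cover, with monodromy $w_i$ at the two points $q_i\pm\sqrt t$. The curve
$C_0$ is a union of copies of $\bP^1$ indexed by $\Lambda$, with one node over
$q_i$ for each of the six pairs $\{\ell,w_i\ell\}$. Since
$h^0(C_t,\omega_{C_t})=46$ for all $t$, Grauert's base change theorem
\cite{Gra} shows that every section of $\omega_{C_0}$ extends to a holomorphic
family of sections of $\omega_{C_t}$, for small $t$.

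Let $\omega=\sum c_ir_i[q_i]\in\Omega$, and put the form $(\omega,\ell)$ on the
component $\ell$ of $C_0$. Its residue over $q_i$ is $c_i(r_i,\ell)$. This is
zero at a smooth point of $C_0$ and takes opposite values on the two branches
of a node. We have thus defined a section $\varphi_0$ of $\omega_{C_0}$. Extend
it to a family $\varphi_t$, and for $t\neq0$ set
\[
\psi_t:=\tfrac16(1-D)\varphi_t\in H^0(C_t,\omega_{C_t})^{(-5)}.
\]
On $X\times\Lambda$ the operator $D$ is the incidence matrix of the lines,
whatever $t$ is, and by \eqref{eq:eigen} this matrix multiplies $\varphi_0$ by
$-5$. Hence $\psi_t\to\varphi_0$ on $X\times\Lambda$ as $t\to0$.

Apply this to $\omega_1,\dots,\omega_6$. By \eqref{eq:trace}, the resulting
forms $\psi_{1,t},\dots,\psi_{6,t}$ satisfy
\[
\lim_{t\to0}\Tr(\psi_{m,t}\,\psi_{n,t})=6\,(\omega_m,\omega_n)
\qquad\text{on }X.
\]
The independence of the $21$ limits is detected by their values at $21$
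suitable points of $X$, so the $21$ traces are independent for small $t\neq0$.
The forms $\psi_{m,t}$ are then independent as well, hence a basis of
$H^0(C_t,\omega_{C_t})^{(-5)}$, and $\Tr_{C_t}$ is injective.
\end{proof}

\section{A triangular configuration of twelve roots}\label{sec:roots}

\begin{num}
Our twelve roots are the following nine, with each $d_i$ taken twice:
\[
\begin{array}{lll}
d_1=\alpha_{14},\qquad&d_2=\alpha_{24},\qquad&d_3=\alpha_{34},\\[2pt]
u_1=\alpha_{15},&u_2=\alpha_{346},&u_3=\alpha_{123},\\[2pt]
v_1=\alpha_{156},&v_2=\alpha_{26},&v_3=\alpha_{135}.
\end{array}
\]
The transpositions $(14),(24),(34),(15),(26)$ generate $S_6$, and
$\alpha_{123}$ is on the list, so the reflections generate $W(E_6)$. The number
$(d_i,r)$ is the coefficient of $f_i$ in $r$ minus that of $f_4$. Thus
$(d_i,d_j)=1$ for $i\neq j$, and
\begin{equation}\label{eq:triangular}
(d_k,u_k)\neq0,\quad(d_k,v_k)\neq0,\qquad
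(d_i,u_k)=(d_i,v_k)=0\ \text{ for }i>k.
\end{equation}
\end{num}

\begin{num}
Choose three linearly independent polynomials $g_i=(z-s_i)(z-s_i')$ with six
distinct zeros, for instance $z^2-1$, $z^2-4$ and $z^2-3z$. Attach $d_i$ to
both $s_i$ and $s_i'$. Choose any six further distinct points $a_i,b_i\in\bC$,
and attach $u_i$ to $a_i$ and $v_i$ to $b_i$. Consider the forms
\begin{align*}
\xi_i&=d_i\,\frac{dz}{g_i(z)}\qquad(i=1,2,3),\\
\eta_1&=u_3[a_3]-u_2[a_2]+v_2[b_2]+d_1[s_1],\\
\eta_2&=u_1[a_1]+u_3[a_3]-v_3[b_3]+d_2[s_2]-d_1[s_1],\\
\eta_3&=u_2[a_2]+u_1[a_1]-v_1[b_1]+d_3[s_3]-2d_1[s_1].
\end{align*}
They lie in the space $\Omega$ of \ref{data}, since the residues of each add up
to zero. For the $\eta_i$ this follows from
\begin{gather*}
u_3-u_2+v_2=f_4-f_1,\qquad u_1+u_3-v_3=f_1-f_2,\\
u_2+u_1-v_1=2f_1-f_3-f_4.
\end{gather*}
\end{num}

\begin{proposition}\label{prop:indep}
The $21$ products of the forms $\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,\eta_3$ are
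linearly independent.
\end{proposition}

\begin{proof}
Take a linear relation among the products. If at some point one product has a
pole of higher order than all the others still present, then its coefficient is
zero and we discard it. The residues of our forms at a given point are
multiples of a single root $r$, and $(r,r)=2$. So a product has a double pole
exactly where both of its factors have a pole. Reading $k\pm1$ modulo $3$, the
forms having a pole at $b_k$, $a_k$ and $s_k'$ are as follows:
\[
b_k:\ \eta_{k-1},\qquad\quad a_k:\ \eta_{k-1},\ \eta_{k+1},\qquad\quad
s_k':\ \xi_k.
\]

\emph{Step 1.} Only $(\eta_{k-1},\eta_{k-1})$ has a double pole at $b_k$.
Once these three squares are discarded, only $(\eta_{k-1},\eta_{k+1})$ has a
double pole at $a_k$. This removes all six products $(\eta_i,\eta_j)$.

\smallskip
\emph{Step 2.} For $k=1,2,3$ in turn, we remove $(\xi_k,\xi_k)$ and the three
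products $(\xi_k,\eta_j)$. At stage $k$, the products $(\xi_i,\eta_j)$ with
$i<k$ are already gone. Those with $i>k$ are regular at $a_k$ and $b_k$ by
\eqref{eq:triangular}, and all the $(\xi_i,\xi_j)$ are regular there too. On
the other hand, $dz/g_k$ has no zeros, so by \eqref{eq:triangular} the product
$(\xi_k,\eta_j)$ has a pole at $a_k$, or at $b_k$, exactly when $\eta_j$ does.
We can therefore discard, in this order:
\begin{center}
\begin{tabular}{ll}
$(\xi_k,\eta_{k-1})$,&the only product left with a pole at $b_k$;\\[2pt]
$(\xi_k,\eta_{k+1})$,&the only product left with a pole at $a_k$;\\[2pt]
$(\xi_k,\xi_k)$,&the only product left with a double pole at $s_k'$;\\[2pt]
$(\xi_k,\eta_k)$,&the only product left with a double pole at $s_k$.
\end{tabular}
\end{center}
For the last line, note that every product left has a factor $\xi_i$, and that
$\xi_i$ is regular at $s_k$ unless $i=k$.

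\smallskip
\emph{Step 3.} There remain the three products
\[
(\xi_i,\xi_j)=\frac{dz^2}{g_ig_j}=g_k\cdot\frac{dz^2}{g_1g_2g_3},
\qquad\{i,j,k\}=\{1,2,3\}.
\]
They are independent because $g_1,g_2,g_3$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:indep} and Lemma \ref{lem:deg}, the map $\Tr_C$ is
injective for some $E_6$-cover. By Lemma \ref{lem:diff}, the morphism $PT$ is
dominant, so its image contains a dense Zariski open subset of $\cA_6$. As
$\Hur$ and $\cA_6$ are both irreducible of dimension $21$, the morphism $PT$ is
generically finite.
\end{proof}

\end{document}
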